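\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\Ex}{\mathbf E}
\newcommand{\cto}{\overset{c}{\hookrightarrow}}

\begin{document}
\title[Ces\`aro function and sequence spaces]{Ces\`aro function spaces isomorphic to Ces\`aro sequence spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Astashkin, Le\'snik and Maligranda proved that $Ces_\infty$ is isomorphic to $ces_\infty$. We determine how far this theorem extends. Let $X$ be any symmetric space on $[0,1]$ or $[0,\infty)$ with a nontrivial Ces\`aro space $CX$. Then $CX$ is isomorphic to the Ces\`aro space of a symmetric sequence space with the Fatou property if and only if it is isomorphic to a dual space, and we characterize this by a lattice condition on the block form of $CX$. Under the Fatou property we also give a necessary and sufficient condition for $CX$ to be isomorphic to a prescribed Ces\`aro function or sequence space. For Orlicz spaces the answer is explicit, and $ces_\infty$ is the only isomorphic type shared by the function and sequence spaces. In contrast, spaces of grand Lebesgue type give a continuum of such types. As a by-product, $L_1+L_\infty$ is not isomorphic to a dual space.
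\end{abstract}
\maketitle

\section{Introduction and contents}

The Ces\`aro space $CX$ of a symmetric space $X$ on $[0,1]$, $[0,\infty)$ or $\N$ is defined by the norm $\|f\|_{CX}=\|C|f|\|_X$, where $C$ is the continuous or the discrete Ces\`aro operator. A nontrivial Ces\`aro function space contains $L_1$, while a Ces\`aro sequence space is a purely atomic lattice, so one does not expect the two to be isomorphic. Nevertheless, the main theorem of Astashkin, Le\'snik and Maligranda \cite[Theorem 13]{ALM} says that $Ces_\infty=CL_\infty$ is isomorphic to $ces_\infty=Cl_\infty$. In particular, $Ces_\infty$ is isomorphic to a dual space.

Under conditions on the indices, the same holds for Ces\`aro--Marcinkiewicz spaces, because their block representations identify them with $Ces_\infty$ and $ces_\infty$ (see \cite[Theorems 5 and 7]{ALM} and the general blocking theory of Kiwerski and Tomaszewski \cite{KT}). In the opposite direction, an order continuous Ces\`aro function space is not isomorphic to a dual space (see \cite[Proposition 4]{ALM} and Kiwerski, Kolwicz and Maligranda \cite{KKM}). To our knowledge, no criterion covering the remaining spaces was available, and in all known positive cases the space was isomorphic to $ces_\infty$.

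We give such a criterion. Every nontrivial Ces\`aro function space $CX$ is a direct sum $E_X(L_1)$ of copies of $L_1$ over an explicit sequence lattice $E_X$. Our main result, Theorem \ref{main}, shows that the following three properties are equivalent: \emph{$CX$ is isomorphic to $CY$ for a symmetric sequence space $Y$ with the Fatou property; $CX$ is isomorphic to a dual space; $E_X=E_X''$ and $E_X\prec_\infty E_X$.} The last relation says that $E_X$ can be reproduced inside itself by positive vectors and positive singular functionals. We assume neither the Fatou property of $X$ nor the boundedness of $C$ on $X$. For $X=L_\infty$ the lattice $E_X$ is a weighted $l_\infty$, the condition is immediate, and we recover the theorem of \cite{ALM}.

The sufficiency of the condition develops the martingale and ultrafilter construction of \cite[Theorem 3]{ALM}. The main point is its necessity, where lattice information has to be extracted from an arbitrary isomorphism. This is done in two steps. The first, in the spirit of the theorem of Hagler and Stegall \cite{HS}, uses a predual to produce functionals that vanish on a given separable subspace. The second turns a complemented embedding into a positive one. It is related to the lattice techniques of \cite{BCLT} and \cite[Section 8]{HK}, but the $l_1$-summands allow a short argument that needs no order continuity and no restriction on Hilbertian sublattices.

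Section 2 fixes notation and describes the block form of Ces\`aro spaces. In Section 3 we determine when $E(L_1)$ is complemented in $F(L_1)$ or in $F(l_1^{2^i})$ (Theorem \ref{compl}).

Section 4 contains the main theorem and the isomorphism criterion for a prescribed pair of Ces\`aro spaces (Theorem \ref{pairs}). For the latter we assume that one of the two symmetric spaces has the Fatou property; Remark \ref{scope} says which pairs are left out. We also show that $L_1+L_\infty$ is not isomorphic to a dual space (Corollary \ref{sum}), as was asked in \cite[Section 5]{ALM} and \cite[Problem 1]{AM}.

In Section 5 we apply the criterion. Theorem \ref{orlicz} describes all Orlicz functions for which $Ces_\Phi[0,\infty)\simeq ces_\Phi$; both spaces are then isomorphic to $ces_\infty$. Theorem \ref{grand} gives a continuum of mutually non-isomorphic Ces\`aro function spaces, each isomorphic to its own sequence counterpart.

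\section{Definitions and basic facts}

\subsection{Banach ideal spaces and direct sums}
All spaces are real. For Banach ideal spaces, symmetric spaces and the K\"othe dual $X'$ we follow \cite{ALM,KPS,LT}. In particular, $X$ has the \emph{Fatou property} if $0\le f_n\uparrow f$ and $\sup_n\|f_n\|<\infty$ imply $f\in X$ and $\|f_n\|\uparrow\|f\|$. The order continuous part of $X$ is denoted by $X^0$, and $f^*$ is the decreasing rearrangement of $|f|$. We put $\Z_+=\{0,1,\dots\}$ and $\Z_-=\Z\setminus\Z_+$.

A \emph{sequence lattice} is a Banach ideal space $E$ on a countably infinite set that contains all unit vectors $e_k$. The norms of $E$ and $E''$ agree on finitely supported sequences. We call $E$ \emph{maximal} if $E=E''$ as sets. This means that $E$ has the Fatou property after an equivalent renorming.

For Banach spaces $Z_k$, let $W=E(Z_k)$ be the space of all $z=(z_k)$, $z_k\in Z_k$, such that
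$$
[z]:=(\|z_k\|)_k\in E,\qquad\text{with the norm }\ \|z\|_W=\|[z]\|_E .
$$
The closures of the finitely supported elements in $E$ and $W$ are denoted by $E_0$ and $W_0$. A functional is \emph{singular} if it vanishes on this subspace. The dual of $E'(Z_k)_0$ is $E''(Z_k^*)$. Hence, if $E$ is maximal, then $E$ and $E(Z_k^*)$ are isomorphic to dual spaces.

We realize $L_1$ on the Cantor set $\mathbb D=\{0,1\}^{\N}$ with its Haar measure $\lambda$, and regard it as a subspace of the space of measures $\M=C(\mathbb D)^*$. It is the range of the contractive projection that takes a measure to its absolutely continuous part.

We write $Z\simeq W$ for isomorphism, and $Z\cto W$ if there are bounded operators $A:Z\to W$ and $B:W\to Z$ with $BA=\mathrm{id}_Z$. For $E$ indexed by $\Z_+$ we have
\begin{equation}\label{chain}
E(l_1^{2^k})\cto E(l_1)\cto E(L_1)\cto E(\M),
\end{equation}
and the last three spaces are isomorphic to their squares. Moreover, $L_1\oplus_1l_1^n\simeq L_1$ uniformly in $n$, so
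\begin{equation}\label{absorb}
E(L_1)\simeq E(L_1)\oplus E(l_1^{2^k}).
\end{equation}
We use Pe{\l}czy\'nski's decomposition method in the following form:
\begin{equation}\label{pel}
Z\cto W\ \text{ and }\ Z\simeq Z\oplus V\quad\Longrightarrow\quad W\simeq W\oplus V .
\end{equation}
In particular, two spaces that are isomorphic to their squares and complemented in each other are isomorphic.

In every Banach lattice, with $\Ex$ denoting the average over independent signs $\varepsilon_j$,
\begin{gather}
\bigvee_j|x_j|\le\Big(\sum_j|x_j|^2\Big)^{1/2}\le2\,\Ex\Big|\sum_j\varepsilon_jx_j\Big|,\label{khin}\\
\sum_jx_j^*(x_j)\le\Big\langle\Big(\sum_j|x_j^*|^2\Big)^{1/2},\Big(\sum_j|x_j|^2\Big)^{1/2}\Big\rangle .\label{cs}
\end{gather}
These follow from Khintchine's inequality and \cite[Vol.~II, 1.d.1 and 1.d.2]{LT}. We also need the principle of local reflexivity (see \cite[Chapter 11]{AK}).

\medskip
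{\bf Theorem A.} {\it Let $V$ be a Banach space, and let $G\subset V^{**}$ and $H\subset V^*$ be finite-dimensional subspaces. There is an operator $T:G\to V$ with $\|T\|\le2$ and $\langle w,T\phi\rangle=\phi(w)$ for all $\phi\in G$, $w\in H$.}

\subsection{Ces\`aro spaces and their block form}
Let $I$ be $[0,\infty)$, $[0,1]$ or $\N$. On $\N$, integrals mean sums. Put $Cf(t)=\frac1t\int_0^tf$ and $CX=\{f:C|f|\in X\}$. \emph{Throughout, $X$ and $Y$ are symmetric spaces whose Ces\`aro spaces are nontrivial.} In the three cases we set, respectively,
$$
t_k=2^k\ \ (k\in\Z),\qquad t_k=\frac{2^k}{1+2^k}\ \ (k\in\Z),\qquad t_k=2^k\ \ (k\in\Z_+).
$$
Let $\Delta_k=I\cap[t_k,t_{k+1})$ and $h_k(t)=t^{-1}\chi_{[t_k,\infty)}(t)$ for $t\in I$. Define
$$
Ha=\sum_k|a_k|h_k,\qquad E_X=\{a:Ha\in X\},\qquad\|a\|_{E_X}=\|Ha\|_X .
$$
The shifts are $(\tau^da)_k=a_{k-d}$, $d\in\Z$, where terms outside the index set are zero.

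The next proposition is a version of the blocking technique of \cite{GE} and \cite[Corollary 4.d.5]{KT}. We include the proof because we need it without additional assumptions on $X$.

\begin{proposition}\label{block}
The space $E_X$ is a sequence lattice, and it has the Fatou property if $X$ does. Allowing infinite values of the norms, we have
\begin{gather}
\tfrac14\|a\|_{E_X}\le\|\tau a\|_{E_X}\le\|a\|_{E_X},\label{shift}\\
\tfrac14\|a\|_{E_X}\le\|f\|_{CX}\le\|a\|_{E_X}\quad\text{if }\ a_k=\int_{\Delta_k}|f|.\label{blocknorm}
\end{gather}
Thus $CX\simeq E_X(l_1^{2^k})$ in the sequence case. In the function case $CX\simeq E_X(L_1)$, with $(CX)^0$ corresponding to $E_X(L_1)_0$.
\end{proposition}

\begin{proof}
Let $\gamma(t)=2t/(1+t)$ if $I=[0,1]$, and $\gamma(t)=2t$ otherwise. Then $\gamma(t_k)=t_{k+1}$ and $\gamma(t)\le2t$, whence
$$
H(\tau a)\le Ha\le2\,H(\tau a)\circ\gamma .
$$
Taking preimages under $\gamma$ at most doubles the measure. By the usual estimate for dilations \cite[Chapter II, \S4]{KPS}, $\|g\circ\gamma\|_X\le2\|g\|_X$. This proves \eqref{shift}, and \eqref{blocknorm} follows from $H(\tau a)\le C|f|\le Ha$.

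Since $CX\ne\{0\}$, some $e_k$ belongs to $E_X$, and by \eqref{shift} all of them do. The space $E_X$ is complete, being isomorphic to the closed subspace of $CX$ formed by the functions constant on each $\Delta_k$. The Fatou property passes to $E_X$ by monotone convergence. Finally, an element of $CX$ supported on finitely many $\Delta_k$ is order continuous, and every order continuous element is the limit of its truncations to such sets.
\end{proof}

The \emph{sequence counterpart} $X_d$ of a space $X$ on $[0,\infty)$ has the norm $\|x\|_{X_d}=\|\sum_nx_n\chi_{[n,n+1)}\|_X$. For $k\ge0$ and $n\le t<n+1$ we have $h_k(t)\le h_k(n)\le2h_k(t)$. Hence, with equivalent norms,
\begin{equation}\label{plus}
E_{X_d}=E_X^+:=E_X|_{\Z_+}.
\end{equation}

Conversely, a lattice with slowly growing shifts comes from a symmetric space. The idea of this correspondence goes back to Kalton \cite{Ka}.

\begin{proposition}\label{real}
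Let $0<\delta<\min(\theta,1-\theta)$. Let $F$ be a sequence lattice on $\Z$ (resp.\ $\Z_+$) with the Fatou property such that $\|\tau^d\|_{F\to F}\le c\,2^{\delta|d|}$ for $d\in\Z$. Then
$$
\|f\|_X=\Big\|\Big(2^{-\theta k}\int_0^{2^k}f^*\Big)_k\Big\|_F
$$
defines a symmetric space on $[0,\infty)$ (resp.\ $\N$) with the Fatou property. The operator $C$ is bounded on $X$, and $\|a\|_{E_X}\approx\|(2^{-\theta k}a_k)\|_F$.
\end{proposition}

\begin{proof}
The functionals $f\mapsto\int_0^tf^*$ are subadditive and respect increasing limits of nonnegative functions. So we obtain a symmetric norm with the Fatou property. Put $b_k=2^{-\theta k}|a_k|$. Since $\int_{\Delta_n}h_n\ge1/2$ and $\int_0^{2^n}h_k^*\le2\ln(1+2^{n-k})$,
$$
\frac{b_n}2\le2^{-\theta n}\int_0^{2^n}(Ha)^*\le\sum_{d\in\Z}c_d\,(\tau^db)_n,\qquad c_d=2^{1-\theta d}\ln(1+2^d).
$$
As $\sum_dc_d2^{\delta|d|}<\infty$, the formula for $E_X$ follows. Finally, $C|f|\le Cf^*$ and $\int_{\Delta_k}f^*\le\int_0^{2^k}f^*$, so $C$ is bounded by \eqref{blocknorm}.
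\end{proof}

\begin{corollary}\label{walk}
Let $X$ be a symmetric function space with $E_X$ maximal. There is a symmetric sequence space $Y$ with the Fatou property, on which $C$ is bounded, such that $CY\simeq E_X(l_1)$.
\end{corollary}

\begin{proof}
Take a walk on $\Z$ with steps $\pm1$ that visits every integer infinitely often, and repeat each of its terms eight times. This gives a map $\pi:\Z_+\to\Z$ with infinite fibres and $|\pi(i)-\pi(j)|\le1+|i-j|/8$. Put
$$
Sx=\Big(\sum_{\pi(i)=k}|x_i|\Big)_{k\in\Z},\qquad\|x\|_F=\|Sx\|_{E_X''}.
$$
Then $F$ has the Fatou property and $S\tau^dx\le\sum_{|r|\le1+|d|/8}\tau^rSx$. By \eqref{shift}, $\|\tau^d\|_{F\to F}\le c\,2^{|d|/4}$. Proposition \ref{real} with $\theta=1/2$ gives a space $Y$ with $CY\simeq F(l_1^{2^i})\simeq E_X(l_1)$.
\end{proof}

\section{On complemented subspaces of direct sums of $L_1$-spaces}

Let $E$ and $F$ be maximal sequence lattices. We write $E\prec F$ if there are positive vectors $u_k\in F$, positive functionals $v_k\in F^*$ with $v_k(u_k)=1$, and a constant $K$ such that
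\begin{align}
\Big\|\sum_ka_ku_k\Big\|_F&\le K\|a\|_E,\label{U}\\
\big\|(v_k(g_k))_k\big\|_E&\le K\Big\|\sum_k|g_k|\Big\|_F\label{V}
\end{align}
for all finitely supported families of scalars $a_k$ and vectors $g_k\in F$. We write $E\prec_\infty F$ if the $v_k$ can be chosen singular.

Neither relation is affected by equivalent renorming, by weights, or by a change of enumeration. In this section all lattices are therefore indexed by $\Z_+$. The basic example is
\begin{equation}\label{basic}
l_\infty\prec_\infty l_\infty .
\end{equation}
Here $u_k=\chi_{N_k}$ for disjoint infinite sets $N_k$, and $v_k$ is the limit along a free ultrafilter on $N_k$.

\begin{theorem}\label{compl}
Let $E$ and $F$ be maximal sequence lattices.

(i) $E\prec F\iff E(L_1)\cto F(L_1)\iff E(l_1^{2^k})\cto F(L_1)$.

(ii) $E\prec_\infty F\iff E(\M)\cto F(l_1^{2^i})\iff E(L_1)\cto F(l_1^{2^i})$.

(iii) $E\prec_\infty F$ if and only if $E(L_1)$ is isomorphic to the range of a bounded projection on $F(L_1)$ that vanishes on $F(L_1)_0$.

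(iv) If $F(L_1)$ is isomorphic to a dual space, then $F\prec_\infty F$.
\end{theorem}

The proof rests on two propositions. An \emph{$E$-system} in a Banach space $W$ is a family $x_{kj}\in W$, $x_{kj}^*\in W^*$, where $k\ge0$ and $1\le j\le2^k$, such that $x_{kj}^*(x_{kj})\ge1$ and
\begin{align}
\Big\|\sum_{k,j}a_{kj}x_{kj}\Big\|&\le K\Big\|\Big(\sum_j|a_{kj}|\Big)_k\Big\|_E,\label{S1}\\
\Big\|\sum_{k,j}b_{kj}x^*_{kj}\Big\|&\le K\Big\|\Big(\max_j|b_{kj}|\Big)_k\Big\|_{E'}\label{S2}
\end{align}
for some $K$ and all finitely supported coefficients. If $A$ and $B$ witness $E(l_1^{2^k})\cto W$, then the vectors $Ae_{kj}$ and the functionals $B^*e_{kj}^*$ form an $E$-system.

\begin{proposition}\label{key}
Let $E$ and $F$ be maximal, and let $W=F(L_1)$ or $W=F(l_1^{2^i})$. If $W$ has an $E$-system, then $E\prec F$. If the functionals of the system are singular, then $E\prec_\infty F$.
\end{proposition}

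\begin{proof}
We regard $W$ as a Banach ideal space on the disjoint union of the underlying measure spaces. The map $z\mapsto[z]$ is additive on its positive cone. Put
$$
y_k=2^{-k}\max_j|x_{kj}|,\qquad z_k^*=\Big(\sum_j|x_{kj}^*|^2\Big)^{1/2},\qquad u_k=[y_k].
$$

We first prove \eqref{U}. It suffices to consider finitely supported $a\ge0$. Set $x_{k0}=0$. For $k$ in the support of $a$, take independent random indices $j_k\in\{0,\dots,2^k\}$, each nonzero value having probability $p_k=2^{-k-2}$. Fix a point $\omega$, and let $j(k,\omega)\ge1$ be an index maximizing $|x_{kj}(\omega)|$. The events
$$
\{j_k=j(k,\omega),\ \text{and }j_l\ne j(l,\omega)\text{ for all }l\ne k\}
$$
are pairwise disjoint. Since $\sum_lp_l\le1/2$, the $k$-th of them has probability at least $p_k/2$. Consequently, with further independent signs $\varepsilon_k$, we have pointwise
$$
\frac18\sum_ka_ky_k\le\Ex\max_ka_k|x_{kj_k}|\le\Ex\Big|\sum_k\varepsilon_ka_kx_{kj_k}\Big| .
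$$
These are finite averages, so \eqref{S1} gives
$$
\Big\|\sum_ka_ku_k\Big\|_F=\Big\|\sum_ka_ky_k\Big\|_W\le8K\|a\|_E .
$$

Next, by \eqref{khin} and \eqref{S2}, for finitely supported $b\ge0$,
\begin{equation}\label{sup}
\Big\|\bigvee_kb_kz_k^*\Big\|\le2\,\Ex\Big\|\sum_{k,j}\varepsilon_{kj}b_kx_{kj}^*\Big\|\le2K\|b\|_{E'}.
\end{equation}
Let $s_k=2^{-k}\sum_j|x_{kj}|$. Then $z_k^*(s_k)\le2K\|e_k\|_{E'}\cdot K\|e_k\|_E=2K^2$. By \eqref{cs} and the Cauchy--Schwarz inequality for a positive functional,
$$
1\le2^{-k}\sum_jx_{kj}^*(x_{kj})\le z_k^*\big(\sqrt{y_ks_k}\big)\le\sqrt{z_k^*(y_k)\,z_k^*(s_k)} .
$$
Thus $z_k^*(y_k)\ge1/(2K^2)$.

Define positive operators $J_k:F\to W$ by $(J_kg)_i=g(i)\,(y_k)_i/\|(y_k)_i\|$, with $0/0=0$. Then $[J_kg]\le|g|$ and $J_ku_k=y_k$. Put
$$
v_k(g)=z_k^*(J_kg)/z_k^*(y_k).
$$
We have $v_k\ge0$ and $v_k(u_k)=1$, and \eqref{sup} yields
$$
\sum_kb_k|v_k(g_k)|\le2K^2\Big\langle\bigvee_kb_kz_k^*,\sum_kJ_k|g_k|\Big\rangle\le4K^3\|b\|_{E'}\Big\|\sum_k|g_k|\Big\|_F .
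$$
Taking the supremum over $b$ proves \eqref{V}.

If all $x_{kj}^*$ vanish on the ideal $W_0$, so do their moduli, and so does $z_k^*\le\sum_j|x_{kj}^*|$. Since $J_kF_0\subset W_0$, each $v_k$ is then singular.
\end{proof}

\begin{proposition}\label{dual}
Let $W$ be isomorphic to a dual space, let $S\subset W$ be a separable subspace, and suppose that $E(L_1)\cto W$. Then $W$ has an $E$-system whose functionals vanish on $S$.
\end{proposition}

\begin{proof}
We may assume that $W=V^*$. Let $A$ and $B$ witness $E(L_1)\cto W$, and let $(w_n)_{n\ge0}$ be dense in $S$. For $\alpha=(k,j)$ and a set $D\subset\mathbb D$ of positive measure, put
$$
f_\alpha(D)=A\big(e_k\otimes\chi_D/\lambda(D)\big)\in W,\qquad\phi_\alpha(D)(w)=\int_D(Bw)_k\,d\lambda .
$$
Here $e_k\otimes f$ has $f$ in the $k$-th place and zeros elsewhere. Clearly $\phi_\alpha(D)(f_\alpha(D))=1$. If, for each $k$, the sets $D_{kj}$ are pairwise disjoint, then the $f_\alpha(D_\alpha)$ satisfy \eqref{S1} with constant $\|A\|$, and the $\phi_\alpha(D_\alpha)$ satisfy \eqref{S2} with constant $\|B\|$.

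Start with any such family $D_\alpha^0$. We construct decreasing sets $D_\alpha^N$ of positive measure and vectors $y_\alpha^N\in V$, $N\ge1$. For $k>N$ put $D_\alpha^N=D_\alpha^0$ and $y_\alpha^N=0$. For the finitely many $\alpha$ with $k\le N$, choose $G_\alpha^N\subset D_\alpha^{N-1}$ with $0<\lambda(G_\alpha^N)\le1/N$. Apply Theorem A to the span of the functionals $\phi_\alpha(G_\alpha^N)$ and to the span of $w_0,\dots,w_N$ and the vectors $f_\alpha(G_\alpha^N)$. With the resulting operator $T_N$, set $y_\alpha^N=T_N\phi_\alpha(G_\alpha^N)$.

The functional $f\mapsto\langle A(e_k\otimes f),y_\alpha^N\rangle$ on $L_1$ is represented by a bounded function $\eta$ whose mean over $G_\alpha^N$ equals $1$. Hence
$$
D_\alpha^N:=G_\alpha^N\cap\{\eta\ge1\}
$$
has positive measure. This completes the construction, and it ensures that
\begin{equation}\label{tri}
\langle f_\alpha(D_\alpha^m),y_\alpha^N\rangle\ge1\qquad\text{for }m\ge N\ge\max(k,1).
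\end{equation}

Let $\mathcal U$ be a free ultrafilter on $\N$, and take the weak$^*$ limits
$$
x_\alpha=\lim_{m,\mathcal U}f_\alpha(D_\alpha^m)\in V^*,\qquad x_\alpha^*=\lim_{N,\mathcal U}y_\alpha^N\in V^{**}.
$$
They satisfy \eqref{S1} and \eqref{S2} with $K=\max(\|A\|,2\|B\|)$. Passing to the limit in \eqref{tri}, first in $m$ and then in $N$, gives $x_\alpha^*(x_\alpha)\ge1$. Finally, by absolute continuity of the integral,
$$
x_\alpha^*(w_n)=\lim_{N,\mathcal U}\int_{G_\alpha^N}(Bw_n)_k\,d\lambda=0
$$
for every $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compl}]
After renorming, $E$ and $F$ have the Fatou property. Suppose that $E\prec F$. Then \eqref{U} and \eqref{V} extend to infinite families, the sums being taken coordinatewise. Define $B:F(l_1(\M))\to E(\M)$ by
$$
\langle(Bw)_k,h\rangle=v_k\big((\langle w_{ik},h\rangle)_i\big),\qquad h\in C(\mathbb D).
$$
If $g_k=(\|w_{ik}\|)_i$, then $\|(Bw)_k\|\le v_k(g_k)$ and $\sum_kg_k=[w]$. So $\|B\|\le K$ by \eqref{V}. By \eqref{U}, the formula $(Af)_{ik}=u_k(i)f_k$ defines a bounded operator $A:E(L_1)\to F(l_1(L_1))$, and $BAf=f$.

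Restrict $B$ to $F(l_1(L_1))$ and compose it with the projection of $E(\M)$ onto $E(L_1)$. Since $l_1(L_1)$ is isometric to $L_1$, we get $E(L_1)\cto F(L_1)$. Together with \eqref{chain} and Proposition \ref{key}, this proves (i).

If the $v_k$ are singular, then $B$ vanishes on finitely supported elements, which gives the projection in (iii). Conversely, such a projection provides an $E$-system with singular functionals, and Proposition \ref{key} applies. This proves (iii).

For (ii), let the $v_k$ again be singular. Put $P_m\mu=2^m\sum_Q\mu(Q)\chi_Q$, where $Q$ runs over the $2^m$ cylinders determined by the first $m$ coordinates of $\mathbb D$. Let $m_i$ be the largest integer $m\ge0$ with $m2^m\le2^i$. For $\mu\in E(\M)$ define
$$
(A'\mu)_{ik}=\begin{cases}u_k(i)P_{m_i}\mu_k,&0\le k<m_i,\\0,&k\ge m_i.\end{cases}
$$
By \eqref{U}, $\|A'\|\le K$. The range of $A'$ lies in a subspace of $F(l_1(\M))$ isometric to $F(l_1^{m_i2^{m_i}})$, and the latter space is complemented in $F(l_1^{2^i})$. If $h$ depends on finitely many coordinates, then $\langle(A'\mu)_{ik},h\rangle=u_k(i)\langle\mu_k,h\rangle$ for all large $i$. As $v_k$ is singular, $\langle(BA'\mu)_k,h\rangle=\langle\mu_k,h\rangle$. Such functions $h$ are dense in $C(\mathbb D)$, so $BA'=\mathrm{id}$. Therefore
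$$
E(L_1)\cto E(\M)\cto F(l_1^{2^i}).
$$

Conversely, suppose that $E(L_1)\cto W=F(l_1^{2^i})$. The space $W$ is a dual space and $W_0$ is separable. Propositions \ref{dual} and \ref{key} give $E\prec_\infty F$. The same argument with $E=F$ and $W=F(L_1)$ proves (iv).
\end{proof}

Maximality is itself forced by the isomorphic structure. The proof adapts Whitley's argument \cite{Wh} for the fact that $c_0$ is not complemented in $l_\infty$.

\begin{proposition}\label{max}
Let $E$ be any sequence lattice, and let $W=E(L_1)$ or $W=E(l_1^{2^k})$. Then $W$ is isomorphic to a complemented subspace of a dual space if and only if $E$ is maximal.
\end{proposition}

\begin{proof}
Sufficiency follows from \eqref{chain}. For necessity write $W=E(Z_k)$, and let $A$ and $B$ witness $W\cto V^*$. Using a weak$^*$ limit along a free ultrafilter, define a bounded operator
$$
T:E''(Z_k)\to W,\qquad Tz=B\Big(\lim_{n,\mathcal U}A(z\chi_{[0,n]})\Big).
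$$
The operator $R=T-\mathrm{id}$ on $E''(Z_k)$ vanishes on finitely supported elements.

Each $Z_k$ is isometric to the $L_1$-space of a probability space carrying $2^k$ orthonormal Walsh functions. Label them $r_s$, $s\in\{0,1\}^k$. Fix $a\in E''$, and put $z^\beta=(a_kr_{\beta|k})_k$ for $\beta\in\mathbb D$, so that $[z^\beta]=|a|$. If $\beta_1,\dots,\beta_m$ are distinct, orthogonality shows that the $k$-th coordinate of $\sum_l\pm z^{\beta_l}$ has norm at most $\sqrt m\,|a_k|$ for all large $k$. Hence, for every bounded functional $\phi$,
$$
\sum_{l=1}^m|\phi(Rz^{\beta_l})|\le\sqrt m\,\|\phi\|\,\|R\|\,\|a\|_{E''}.
$$
So $\phi(Rz^\beta)\ne0$ for only countably many $\beta$. Countably many functionals separate the points of $E''(Z_k)$, and thus $Rz^\beta=0$ for some $\beta$. Then $z^\beta=Tz^\beta\in W$, that is, $a\in E$.
\end{proof}

\section{Isomorphism between Ces\`aro function and sequence spaces}

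\begin{theorem}\label{main}
Let $X$ be a symmetric space on $[0,1]$ or $[0,\infty)$ with $CX\ne\{0\}$. The following conditions are equivalent:

(a) $CX\simeq CY$ for a symmetric sequence space $Y$ with the Fatou property;

(b) $CX$ is isomorphic to a sequence lattice with the Fatou property;

(c) $CX$ is isomorphic to a dual space;

(d) $E_X$ is maximal and $E_X\prec_\infty E_X$;

(e) $E_X$ is maximal, and some bounded projection on $CX$ vanishes on $(CX)^0$ and has range isomorphic to $CX$.

\noindent If they hold, then $CX\simeq E_X(l_1)\simeq E_X(\M)$, and $Y$ can be chosen so that $C$ is bounded on it. If $X$ has the Fatou property, then $E_X$ is automatically maximal, and the Fatou property of $Y$ can be omitted from (a).
\end{theorem}

\begin{proof}
Write $E=E_X$, so that $CX\simeq E(L_1)$. The Fatou property passes from $Y$ to $CY$, and a sequence lattice with this property is a dual space. Thus (a)$\Rightarrow$(b)$\Rightarrow$(c). Proposition \ref{max} and Theorem \ref{compl}(iv) give (c)$\Rightarrow$(d). Theorem \ref{compl}(iii) and Proposition \ref{block} give (d)$\Leftrightarrow$(e).

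Assume (d). By Theorem \ref{compl}(ii) and \eqref{chain},
$$
E(\M)\cto E(l_1)\cto E(L_1)\cto E(\M).
$$
These spaces are isomorphic to their squares, hence to each other. Corollary \ref{walk} now gives (a), with $C$ bounded on $Y$.

Finally, let $X$ have the Fatou property, and let $CX\simeq CY$ for an arbitrary symmetric sequence space $Y$. Applying Proposition \ref{max} to both spaces, we see that $E_Y$ is maximal. So $CY\simeq E_Y(l_1^{2^k})$ is isomorphic to a dual space, and (c) holds.
\end{proof}

We turn to a prescribed pair of spaces.

\begin{theorem}\label{pairs}
Let $X$ be a symmetric space on $[0,1]$ or $[0,\infty)$, and let $Y$ be a symmetric space on $[0,1]$, $[0,\infty)$ or $\N$. Suppose that at least one of them has the Fatou property.

(i) If $Y$ is a sequence space, then $CX\simeq CY$ if and only if $E_X$ and $E_Y$ are maximal, $E_X\prec_\infty E_Y$ and $E_Y\prec E_X$.

(ii) If $Y$ is a function space, then $CX\simeq CY$ if and only if $E_X$ and $E_Y$ are maximal, $E_X\prec E_Y$ and $E_Y\prec E_X$.
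\end{theorem}

\begin{proof}
Suppose that $CX\simeq CY$. One of the two lattices is maximal, so both are, by Proposition \ref{max}. The stated relations follow from Theorem \ref{compl}. Sufficiency in (ii) follows from Theorem \ref{compl}(i), since both spaces are isomorphic to their squares.

Assume the conditions in (i). By Theorem \ref{compl}(ii), $CX\cto CY$. As $CX$ is isomorphic to its square, \eqref{pel} gives $CY\simeq CY\oplus CX$. By Theorem \ref{compl}(i), $E_Y(L_1)\cto CX$, and by \eqref{absorb}, $E_Y(L_1)\simeq E_Y(L_1)\oplus CY$. Another application of \eqref{pel} gives $CX\simeq CX\oplus CY$. Hence $CX\simeq CY$.
\end{proof}

\begin{corollary}\label{counter}
Let $X$ be a symmetric space on $[0,\infty)$ with the Fatou property. Then $CX\simeq CX_d$ if and only if $E_X\prec_\infty E_X^+$.
\end{corollary}

\begin{proof}
Use \eqref{plus} and Theorem \ref{pairs}(i). The relation $E_X^+\prec E_X$ always holds, with unit vectors and coordinate functionals.
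\end{proof}

For $X=L_\infty[0,\infty)$ we have $\|a\|_{E_X}\approx\sup_k2^{-k}|a_k|$. Thus \eqref{basic} gives $Ces_\infty\simeq ces_\infty\simeq l_\infty(\M)$, which is the content of \cite[Theorems 13 and 14]{ALM}. The second of these is credited there to M.~Wojciechowski.

\begin{remark}\label{scope}
If the function space $X$ or the sequence space $Y$ is separable, then $CX\not\simeq CY$. Indeed, order continuity passes to the Ces\`aro space, so $CY$ would be separable. Its unit vectors would then form an unconditional basis, and $L_1$ does not embed in a space with such a basis \cite[Vol.~I, 1.d.1]{LT}. Hence Theorem \ref{pairs}(i) leaves undecided only the pairs in which both spaces are nonseparable and neither has the Fatou property. We make no claim about these pairs.
\end{remark}

Proposition \ref{dual} also settles the question from \cite{ALM,AM} mentioned in the introduction.

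\begin{corollary}\label{sum}
The space $L_1+L_\infty$ on $[0,\infty)$ is not isomorphic to a dual space.
\end{corollary}

\begin{proof}
This space contains a complemented copy of $L_1[0,1]\simeq l_1(L_1)$. If it were isomorphic to a dual space, it would have an $l_1$-system whose functionals vanish on the separable subspace $L_1[0,\infty)$. Each $x_{kj}$ is the sum of an integrable function and a function bounded by $2K$. So, for fixed $k$, the restrictions of the $2^k$ functionals $x_{kj}^*$ to $L_\infty$ have norms at least $1/(2K)$. By \eqref{S2}, all their signed sums have norm at most $K$. For large $k$ this is impossible, because $L_\infty^*$ has cotype $2$.
\end{proof}

\section{Isomorphisms in the Orlicz and grand Lebesgue scales}

Let $\Phi:[0,\infty)\to[0,\infty)$ be convex and vanish exactly at $0$. Put $Ces_\Phi=CL_\Phi[0,\infty)$ and $ces_\Phi=Cl_\Phi$. These spaces are nontrivial precisely when the convex function
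$$
\Psi(v)=\int_1^\infty\Phi(v/t)\,dt=v\int_0^v\frac{\Phi(u)}{u^2}\,du
$$
is finite, which we assume. For $k\in\Z$ set
$$
r_k=\Psi^{-1}(2^{-k}),\qquad M_k(s)=2^k\Psi(r_ks),\qquad M_k^*(y)=\sup_{s\ge0}\,(sy-M_k(s)).
$$
For a set $J\subset\Z$ consider the conditions
\begin{align*}
\text{(A)}\quad&\sum_{k\in J}M_k(\varepsilon)<\infty\ \text{ for some }\varepsilon>0,\\
\text{(B)}\quad&\sum_{k\in J}M_k^*(\varepsilon)<\infty\ \text{ for some }\varepsilon>0 .
\end{align*}

\begin{theorem}\label{orlicz}
(i) The space $Ces_\Phi$ is isomorphic to $CY$ for some symmetric sequence space $Y$ if and only if (A) holds on one of the sets $\Z_+$, $\Z_-$, and (A) or (B) holds on the other. In this case $Ces_\Phi\simeq ces_\infty$.

(ii) We have $Ces_\Phi\simeq ces_\Phi$ if and only if (A) holds on $\Z_+$, and (A) or (B) holds on $\Z_-$.
\end{theorem}

Let $E$ be the Musielak--Orlicz sequence space on $\Z$ with the modular $\rho(s)=\sum_kM_k(|s_k|)$ and the Luxemburg norm. It has the Fatou property, and $\|e_k\|_E=1$. The inequality $\|s\|_E\le1+\rho(s)$ and Young's inequality give
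\begin{equation}\label{young}
\|b\|_{E'}\le1\quad\Longrightarrow\quad\sum_kM_k^*(|b_k|)\le1\quad\Longrightarrow\quad\|b\|_{E'}\le2 .
\end{equation}
Hence (A) means that $\chi_J\in E$, that is, $E|_J=l_\infty(J)$. Similarly, (B) means that $\chi_J\in E'$, that is, $E|_J=l_1(J)$. We first work out what the condition of Theorem \ref{main} implies for $E$.

\begin{proposition}\label{modular}
If $E\prec_\infty E$, then $E=l_\infty(S)\oplus l_1(\Z\setminus S)$ for some infinite set $S\subset\Z$.
\end{proposition}

\begin{proof}
The norm of the class of $g$ in $E/E_0$ is $\inf\{t>0:\rho(g/t)<\infty\}$. Since $\rho(|g|\vee|g'|)\le\rho(g)+\rho(g')$, this quotient is an AM-space. So the singular functionals form an AL-space, as in And\^o's theorem for Orlicz spaces \cite{An}.

Let $u_k$, $v_k$ and $K$ witness $E\prec_\infty E$. By Kakutani's theorem, the band generated by the $v_k$ can be identified with $L_1(\nu)$ for a finite measure $\nu$. Each $u_k$ acts on it as a nonnegative element of $L_\infty(\nu)$, which we denote by the same letter. From \eqref{U}, \eqref{V} and the Riesz--Kantorovich formula for a supremum of functionals, we obtain
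\begin{equation}\label{rep}
\int u_kv_k\,d\nu=1,\qquad\Big\|\sum_ka_ku_k\Big\|_\infty\le K\|a\|_E,\qquad\Big\|\bigvee_kb_kv_k\Big\|_1\le K\|b\|_{E'}
\end{equation}
for finitely supported $a,b\ge0$.

Put $A_k=\{u_k\ge1/(2K)\}$. As $\|u_k\|_\infty\le K$ and $\|v_k\|_1\le K$, we have $\int_{A_k}v_k\,d\nu\ge1/(2K)$. Applying \eqref{rep} to rational $a$, we see that $\|(\chi_{A_k}(\omega))_k\|_{E'}\le2K^2$ for almost every $\omega$. So by \eqref{young}, the numbers $w_k=M_k^*(1/(2K^2))$ satisfy
\begin{equation}\label{weights}
\sum_kw_k\chi_{A_k}\le1\quad\text{a.e.}
\end{equation}
It follows that
$$
\sum_kw_kb_k\le2K\int\sum_kw_k\chi_{A_k}b_kv_k\,d\nu\le2K\Big\|\bigvee_kb_kv_k\Big\|_1\le2K^2\|b\|_{E'} .
$$
Thus $w\in E''=E$. Fix an integer $m>16K^4$ and put $S=\{k:w_k\ge1/m\}$. Then $\chi_S\in E$, so $E|_S=l_\infty(S)$.

Suppose that $\sum_{k\notin S}w_k=\infty$. By \eqref{weights}, $\sum_kw_k\int_{A_k}v_l\,d\nu\le K$ for every $l$. We can therefore choose successively distinct $k_1,\dots,k_m\notin S$ such that
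$$
\int_{A_{k_j}}v_{k_i}\,d\nu\le\frac1{4Km}\qquad\text{for }i<j.
$$
The sets $A_{k_i}\setminus\bigcup_{j>i}A_{k_j}$ are disjoint, and the integral of $v_{k_i}$ over the $i$-th of them is at least $1/(4K)$. Since $\sum_iw_{k_i}\le1$, \eqref{rep} and \eqref{young} yield
$$
\frac m{4K}\le\Big\|\bigvee_iv_{k_i}\Big\|_1\le K\Big\|\sum_ie_{k_i}\Big\|_{E'}\le4K^3,
$$
contrary to the choice of $m$. Hence (B) holds on $\Z\setminus S$. The set $S$ is infinite, because $l_1$ has no nonzero singular functional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orlicz}]
Let $X=L_\Phi$. We first show that $E_X$ is a weighted copy of $E$. For $s\ge0$ put $a_k=2^kr_ks_k$ and $f=\sum_kr_ks_k\chi_{\Delta_k}$. Since $\Phi$ is superadditive,
$$
\int\Phi(Ha)\ge\sum_k\int\Phi(a_kh_k)=\rho(s).
$$
For the converse, the estimate $Cg(t)\le\|g\|_1/t$ shows that the set $\{Cf>4u\}$ has measure at most $(2u)^{-1}\int_{\{f>2u\}}f$. Using also $\Phi'(u)\le\Phi(2u)/u$, we get
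$$
\int\Phi(Cf/4)\le\int f(t)\int_0^{f(t)/2}\frac{\Phi(2u)}{2u^2}\,du\,dt=\int\Psi(f)=\rho(s).
$$
By \eqref{blocknorm}, $\|s\|_E\le\|a\|_{E_X}\le16\|s\|_E$. In particular, by \eqref{shift}, consecutive weights $2^kr_k$ are uniformly comparable, and $\tau$ is bounded on $E$.

Suppose that $Ces_\Phi\simeq CY$. Then $E\prec_\infty E$ by Theorem \ref{main}. Let $S$ be given by Proposition \ref{modular}, and put $T=\{k\in S:k+1\notin S\}$. The sequence $\tau\chi_T$ belongs to $E$ and is supported outside $S$. So it is summable, and $T$ is finite. Consequently each of $\Z_+$, $\Z_-$ lies, up to a finite set, either in $S$ or in its complement. Since $S$ is infinite, the condition in (i) follows.

Conversely, under this condition $Ces_\Phi$ is isomorphic to $l_\infty(L_1)$ or to $l_\infty(L_1)\oplus L_1$. Both are isomorphic to $Ces_\infty\simeq ces_\infty$. This proves (i).

By \eqref{plus}, $ces_\Phi\simeq ces_\infty$ if (A) holds on $\Z_+$, and $ces_\Phi\simeq l_1$ if (B) holds there. As $L_1$ does not embed in $l_1$, (ii) follows from (i).
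\end{proof}

\begin{remark}
Let $\Phi(u)=u^pe^{-1/u}$, $1\le p<\infty$. Then $Ces_\Phi\simeq ces_\Phi$ exactly when $p=1$. Indeed, $\ln\Psi(v)\sim-1/v$ as $v\to0$, so (A) always holds on $\Z_+$. If $p>1$, then $M_k(s)\to s^p$ as $k\to-\infty$, and both conditions fail on $\Z_-$. If $p=1$, then $\Psi(v)\ge v\ln v-v$, and $2^{-k}/r_k\sim|k|\ln2$ as $k\to-\infty$. Hence $M_k^*(1/2)\le2^k\exp(2^{-k-1}/r_k)$ is summable over $\Z_-$.
\end{remark}

Theorem \ref{orlicz} might suggest that $ces_\infty$ is the only space that can occur in Theorem \ref{main}. This is not so. For $1<p<\infty$, let $X_p$ be the symmetric space on $[0,\infty)$ with the norm
$$
\|f\|_{X_p}=\sup_{n\in\N}\Big(\frac1n\int_{2^{-n}}^{2^n}(Cf^*)(t)^p\,dt\Big)^{1/p}.
$$
It has the Fatou property, and it is a version on the half-line of the grand Lebesgue space (cf.\ \cite{FK}).

\begin{theorem}\label{grand}
For every $1<p<\infty$ we have $CX_p\simeq C(X_p)_d$. The spaces $CX_p$ are mutually non-isomorphic, and none of them is isomorphic to $ces_\infty$.
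\end{theorem}

\begin{proof}
Let $F$ be the lattice on $\Z$ with the norm
$$
\|b\|_F=\sup_{n\in\N}\Big(\frac1n\sum_{-n\le k<n}|b_k|^p\Big)^{1/p}.
$$
Then $\|\tau^d\|_{F\to F}\le(1+|d|)^{1/p}$. Since $Cf^*$ varies by a factor of at most $2$ on each $\Delta_k$, the space $X_p$ is, up to an equivalent norm, the space of Proposition \ref{real} with $\theta=1-1/p$. Partition $\Z$ into the blocks
$$
\Gamma_0=\{-1,0\},\qquad\Gamma_m=\Z\cap\big([-2^m,2^m)\setminus[-2^{m-1},2^{m-1})\big),\quad m\ge1 .
$$
We have $\|b\|_F\approx\sup_m2^{-m/p}\|b\chi_{\Gamma_m}\|_p$. Thus $E_{X_p}$ is a weighted copy of
$$
G_p=\Big(\bigoplus_{m\ge0}l_p(\Gamma_m)\Big)_{l_\infty}.
$$

Choose disjoint infinite sets $N_m\subset\{n:n\ge m+2\}$, free ultrafilters $\mathcal U_m$ on $N_m$, and injections $\iota_n:\Gamma_m\to\Gamma_n\cap\Z_+$ for $n\in N_m$. For $k\in\Gamma_m$ put
$$
u_k=\chi_{\{\iota_n(k):\,n\in N_m\}},\qquad v_k(g)=\lim_{n,\mathcal U_m}g(\iota_n(k)).
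$$
Then $v_k$ is singular, $v_k(u_k)=1$, and \eqref{U} and \eqref{V} hold with $K=1$. So $G_p\prec_\infty G_p|_{\Z_+}$, and Corollary \ref{counter} gives the first assertion.

Define $G_1$ by the same formula. Then $G_1(L_1)\simeq l_\infty(L_1)\simeq ces_\infty$. By Theorem \ref{compl}(i), it remains to show that $G_p\prec G_q$ fails for $1\le q<p<\infty$.

Suppose that $u_k$, $v_k$ and $K$ witness this relation. Then $\|u_k\|\le K$ and $\|v_k\|\le K$. Obtain $u_k'$ from $u_k$ by deleting every block whose $l_q$-norm is less than $1/(2K)$. Then $v_k(u_k')\ge1/2$. Fix $m$, and suppose that $r$ of the vectors $u_k'$, $k\in\Gamma_m$, are nonzero on one and the same block. By positivity and \eqref{U},
$$
r^{1/q}/(2K)\le Kr^{1/p}.
$$
So $r\le r_0$, where $r_0$ depends only on $K$, $p$ and $q$. Therefore $\|\sum_{k\in\Gamma_m}u_k'\|_{G_q}\le r_0K$. Now \eqref{V} gives $|\Gamma_m|^{1/p}\le2r_0K^2$ for every $m$, which is impossible.
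\end{proof}

\end{document}
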